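\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand\vec{\bm}
\def\eps{\varepsilon}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\N{\mathbb N}
\def\Z{\mathbb Z}

\title[The determinant equation via sublattices]{Counting solutions to the quadratic determinant equation via sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $h,N\in\N$ with $h\leq 2N^2$, Chapman and Mudgal counted the integer solutions to $x_1x_4-x_2x_3=h$ in $[-N,N]^4$ up to an error $O_\eps(N^{1+\eps}+N^\eps|h-N^2|)$. We give a short elementary proof of their theorem, with no exponential sums or singular integrals. By sorting the solutions according to the lattice that they generate, we obtain an exact formula for their number in a box of side length $2\sqrt h$. This extends to every $h$ an argument of Dhanda--Haynes--Prasala for primes and squares of primes.
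\end{abstract}

\maketitle

\section{Introduction}

Counting integer solutions to the determinant equation
\begin{equation}\label{eqn1.1}
x_1x_4-x_2x_3=h
\end{equation}
in a growing region is an old problem in analytic number theory. Euclidean balls lead to the hyperbolic circle problem \cite[Chapter 12]{Iw2002}, whilst positive solutions with $x_2x_3$ bounded are the subject of the binary additive divisor problem \cite{Mo1994}. Our concern is with cubes, and so, for $h,N\in\N$, we put
\[
T(h,N)=|\{\vec x\in\Z^4\cap[-N,N]^4 : x_1x_4-x_2x_3=h\}|.
\]

Asymptotic formulae for $T(h,N)$ with $h$ small compared to $N^2$ can be found in \cite{Af2026,CM2025,DHP2025}, and Martin--White--Yip \cite{MWY2022} treated primes $h\in(N^2,2N^2)$. Using bounds for Kloosterman sums, Chapman--Mudgal \cite[Theorem 1.1]{CM2026} estimated $T(h,N)$ for all $h$ with error $O_\eps(N^{3/2+\eps})$. Their main result \cite[Theorem 1.3]{CM2026} improves this to square-root cancellation when $h=N^2+O(N)$, and it is this latter result that we reprove.

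\begin{theorem}[Chapman--Mudgal]\label{thm1.1}
Suppose that $h,N\in\N$ and $h\leq 2N^2$, and put $\Delta=h-N^2$. Then
\[
T(h,N)=\left(\frac{8}{\zeta(2)}-4\right)\bigg(\sum_{d\mid h}\frac1d\bigg)N^2+O_\eps(N^{1+\eps}+N^\eps|\Delta|).
\]
\end{theorem}

The proof in \cite{CM2026} fixes two of the variables and splits the count of the other two into a main term and sawtooth terms. The former is approximated, case by case, by a double integral, which is then evaluated with the dilogarithm. The latter are expanded into Fourier series and bounded via Ramanujan sums. We replace all of these steps by one identity. Define
\[
\cB_h=\{(x,y)\in\Z^2 : |x|<\sqrt h \ \text{ and } \ |y|\leq\sqrt h\},
\]
and let $S(h)$ count the solutions to \eqref{eqn1.1} with $(x_1,x_2),(x_3,x_4)\in\cB_h$. For $d\in\N$, let $P_d(h)$ count the points $(x,y)\in\cB_h$ with $\gcd(x,y)=d$. As usual, $\sigma(h)=\sum_{d\mid h}d$.

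\begin{theorem}\label{thm1.2}
For every $h\in\N$, we have
\[
S(h)=2\sum_{d\mid h}d\,P_d(h)-4\sigma(h).
\]
\end{theorem}

The two terms on the right account for the constants $8/\zeta(2)$ and $-4$ in Theorem \ref{thm1.1}. Between consecutive squares, we also obtain an exact expression for $T(h,N)$ itself in terms of Euler's function $\varphi$.

\begin{corollary}\label{cor1.3}
If $h,N\in\N$ satisfy $N^2<h<(N+1)^2$, then
\[
T(h,N)=16\sum_{d\mid h}d\sum_{1\leq q\leq N/d}\varphi(q)-4\sigma(h).
\]
\end{corollary}

For example, $T(12,3)=16(4+2+3)-4\cdot 28=32$.

The closest precedent for our proof is the work of Dhanda--Haynes--Prasala \cite[Theorem 2 and \S3]{DHP2025} on the case when $h$ is a prime or the square of a prime and $N=\lfloor\sqrt h\rfloor$. They reduce the fractions $a/q$ with $|a|\leq\sqrt h$ and $0<q<\sqrt h$ modulo $h$. Every residue class is hit either once or twice, and the classes which are hit twice correspond to solutions of \eqref{eqn1.1}. We borrow both this dichotomy and the half-open box from them. For prime $h$, the link between such collisions and \eqref{eqn1.1} appears earlier in \cite[\S2]{MWY2022}, along with the observation that two fractions of the same sign cannot collide. Reducing these fractions requires every $q<\sqrt h$ to be invertible modulo $h$, which fails for all other $h>1$, and higher prime powers were left open in \cite{DHP2025}.

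Our contribution is to remove this restriction. We replace residue classes by sublattices of $\Z^2$ of index $h$, and reduced fractions by vectors which are primitive \emph{in the sublattice}. The device of sorting solutions by the sublattice that they generate was used by Bacher \cite{Ba2022,Ba2023} to obtain exact counts for equations $ab\pm cd=h$ under the different constraint $\min\{a,b\}>\max\{c,d\}$.

\subsection*{Proof ideas}
The rows $(x_1,x_2)$ and $(x_3,x_4)$ of a solution to \eqref{eqn1.1} form a basis for one of the $\sigma(h)$ sublattices of index $h$. The box $\cB_h$ is large enough to contain a pair $\pm\vec v$ of primitive vectors from each such lattice, but too small to contain three pairs. A lattice with one pair gives no solutions, and a lattice with two pairs gives four. Hence the number of solutions in a lattice is a linear function of its number of primitive vectors in $\cB_h$. On summing over the lattices, we are left to count single vectors instead of bases, and Theorem \ref{thm1.2} follows. To deduce Theorem \ref{thm1.1}, we insert the density $1/\zeta(2)$ of coprime pairs and resize the box using the divisor bound.

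\subsection*{Outline}
In \S\ref{sec2} we prove two standard counting lemmas. Theorem \ref{thm1.2} and Corollary \ref{cor1.3} are established in \S\ref{sec3}, and Theorem \ref{thm1.1} in \S\ref{sec4}.

\subsection*{Notation}
The constants implicit in $O$ and $\ll$ depend only on their subscripts, and $\eps$ is an arbitrary positive number. We write $\mu$ for the M\"obius function and $\tau(n)$ for the number of positive divisors of $n$. By the \emph{divisor bound} we mean the estimate $\tau(n)\ll_\eps n^\eps$ for $n\in\N$, see \cite[Theorem 315]{HW}. For $\vec u=(x_1,x_2)$ and $\vec v=(x_3,x_4)$, we put $\det(\vec u,\vec v)=x_1x_4-x_2x_3$.

\section{Preliminaries}\label{sec2}

Let $\cL_h$ be the set of sublattices, that is, subgroups, of $\Z^2$ of index $h$. Recall that linearly independent vectors $\vec u,\vec v\in\Z^2$ generate a sublattice of index $|\det(\vec u,\vec v)|$. In particular,
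\begin{equation}\label{eqn2.1}
h\mid\det(\vec u,\vec v)\qquad(\Lambda\in\cL_h,\ \vec u,\vec v\in\Lambda).
\end{equation}
A non-zero vector $\vec v\in\Lambda$ is \emph{primitive in $\Lambda$} if $\Lambda\cap\mathbb R\vec v=\Z\vec v$. Its coordinates need not be coprime. Our first lemma is a consequence of the Hermite normal form, compare \cite[\S3]{Ba2023}.

\begin{lemma}\label{lem2.1}
Let $h\in\N$. Then $|\cL_h|=\sigma(h)$. Moreover, a non-zero vector $(x,y)\in\Z^2$ with $\gcd(x,y)=d$ is primitive in exactly $d$ members of $\cL_h$ if $d\mid h$, and in none otherwise.
\end{lemma}

\begin{proof}
A lattice $\Lambda\in\cL_h$ meets the horizontal axis in $\Z(a,0)$, and its second coordinates form a group $c\Z$, for unique $a,c\in\N$. Hence there is a unique integer $b$ for which
\[
\Lambda=\Z(a,0)+\Z(b,c)\quad\text{and}\quad 0\leq b<a,
\]
and computing the index gives $ac=h$. Conversely, each such triple $(a,b,c)$ defines a member of $\cL_h$. Thus $|\cL_h|=\sum_{a\mid h}a=\sigma(h)$.

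The vector $(d,0)$ is primitive in $\Lambda$ precisely when $a=d$, which proves the second claim for this vector. By Euclid's algorithm, any $(x,y)$ with $\gcd(x,y)=d$ is sent to $(d,0)$ by an automorphism of $\Z^2$. Since automorphisms permute $\cL_h$ and preserve primitivity, the claim holds in general.
\end{proof}

We also need the classical count of coprime pairs in a box.

\begin{lemma}\label{lem2.2}
For all $d,h\in\N$, we have
\[
P_d(h)=\frac{4h}{\zeta(2)d^2}+O\bigg(\frac{\sqrt h\log(2h)}{d}\bigg).
\]
\end{lemma}

\begin{proof}
Put $X=\sqrt h/d$. The number of non-zero points of $\cB_h$ with both coordinates divisible by $dm$ is $4X^2/m^2+O(X/m)$ if $1\leq m\leq X$, and is zero if $m>X$. By M\"obius inversion,
\[
P_d(h)=\sum_{1\leq m\leq X}\mu(m)\bigg(\frac{4X^2}{m^2}+O\Big(\frac Xm\Big)\bigg)=\frac{4X^2}{\zeta(2)}+O(X\log(2h)).
\]
Here we used the bound $\sum_{m>X}m^{-2}\ll 1/X$, which is valid for every $X>0$.
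\end{proof}

\section{Proof of Theorem \ref{thm1.2} and Corollary \ref{cor1.3}}\label{sec3}

Given $\Lambda\in\cL_h$, let $k(\Lambda)$ be the number of lines through the origin which contain a non-zero point of $\Lambda\cap\cB_h$. Each such line carries exactly two primitive vectors $\pm\vec v$ of $\Lambda$. These are the shortest non-zero vectors of $\Lambda$ on the line, and so both lie in $\cB_h$. Hence $\cB_h$ contains exactly $2k(\Lambda)$ primitive vectors of $\Lambda$.

\begin{lemma}\label{lem3.1}
Let $\Lambda\in\cL_h$. Then $k(\Lambda)\in\{1,2\}$, and there are exactly $4k(\Lambda)-4$ ordered pairs of vectors in $\Lambda\cap\cB_h$ with determinant $h$.
\end{lemma}

\begin{proof}
The set $[0,\sqrt h)\times[0,\sqrt h]$ contains $\lceil\sqrt h\rceil(\lfloor\sqrt h\rfloor+1)>h$ integer points. Two of them are congruent modulo $\Lambda$, and their difference is a non-zero point of $\Lambda\cap\cB_h$. Thus $k(\Lambda)\geq1$.

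Next, the definition of $\cB_h$ shows that
\begin{equation}\label{eqn3.1}
|x_1x_4|<h\quad\text{and}\quad|x_2x_3|<h\qquad\text{for all }(x_1,x_2),(x_3,x_4)\in\cB_h.
\end{equation}
Suppose that $k(\Lambda)\geq3$. On each of three lines counted by $k(\Lambda)$, choose a non-zero point of $\Lambda\cap\cB_h$ with non-negative second coordinate. Two of these points, say $(x_1,x_2)$ and $(x_3,x_4)$, lie in the same closed quadrant. By \eqref{eqn3.1}, the products $x_1x_4$ and $x_2x_3$ then both lie in $[0,h)$ or both lie in $(-h,0]$. As the points are linearly independent, we get $0<|x_1x_4-x_2x_3|<h$, contradicting \eqref{eqn2.1}. Thus $k(\Lambda)\leq2$.

If $k(\Lambda)=1$, then every pair in $\Lambda\cap\cB_h$ has determinant $0$, and we are done. If $k(\Lambda)=2$, let $\pm\vec u$ and $\pm\vec v$ be the primitive vectors of $\Lambda$ in $\cB_h$, labelled so that $\det(\vec u,\vec v)>0$. This determinant is less than $2h$ by \eqref{eqn3.1}, and so it equals $h$ by \eqref{eqn2.1}. Every point of $\Lambda\cap\cB_h$ is an integer multiple of $\vec u$ or of $\vec v$. The pairs with determinant $h$ are therefore precisely
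\[
(\vec u,\vec v),\quad(-\vec u,-\vec v),\quad(\vec v,-\vec u)\quad\text{and}\quad(-\vec v,\vec u).\qedhere
\]
\end{proof}

We now sum over the lattices.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
A pair of integer vectors with determinant $h$ lies in exactly one member of $\cL_h$, namely the lattice which it generates. Lemma \ref{lem3.1} therefore gives
\[
S(h)=\sum_{\Lambda\in\cL_h}(4k(\Lambda)-4)=2\sum_{\Lambda\in\cL_h}2k(\Lambda)-4|\cL_h|.
\]
The last sum counts the pairs $(\vec v,\Lambda)\in\cB_h\times\cL_h$ such that $\vec v$ is primitive in $\Lambda$. Counting these by fixing $\vec v$ and applying Lemma \ref{lem2.1}, we find that this sum equals $\sum_{d\mid h}d\,P_d(h)$. Since $|\cL_h|=\sigma(h)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
Here $N<\sqrt h<N+1$, so that $\cB_h=\Z^2\cap[-N,N]^2$ and $S(h)=T(h,N)$. For each $q\in\N$, there are $8\varphi(q)$ coprime pairs $(x,y)\in\Z^2$ with $\max\{|x|,|y|\}=q$. Hence $P_d(h)=8\sum_{1\leq q\leq N/d}\varphi(q)$, which we substitute into Theorem \ref{thm1.2}.
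\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec4}

Let $h,N\in\N$ with $h\leq2N^2$, and let $\Delta=h-N^2$. We first bound the cost of resizing the box.

\begin{lemma}\label{lem4.1}
We have $T(h,N)=S(h)+O_\eps(N^{1+\eps}+N^\eps|\Delta|)$.
\end{lemma}

\begin{proof}
A solution to \eqref{eqn1.1} which is counted by just one of $T(h,N)$ and $S(h)$ lies in $[-2N,2N]^4$ and has a coordinate $x_i$ satisfying
\[
\min\{N,\sqrt h\}\leq|x_i|\leq\max\{N,\sqrt h\}.
\]
Since $|\sqrt h-N|\leq|\Delta|/N$, there are $O(1+|\Delta|/N)$ choices for $i$ and $x_i$, and all of them have $x_i\neq0$. It suffices to show that each choice extends to $O_\eps(N^{1+\eps})$ solutions in $[-2N,2N]^4$.

By symmetry, we may take $i=1$. For each of the $O(N)$ values of $x_4$, we must solve $x_2x_3=x_1x_4-h$, where the right-hand side has absolute value at most $6N^2$. As $x_1\neq0$, it vanishes for at most one value of $x_4$, which contributes $O(N)$ pairs $(x_2,x_3)$. Every other value of $x_4$ contributes $O_\eps(N^\eps)$ pairs by the divisor bound.
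\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Inserting Lemma \ref{lem2.2} into Theorem \ref{thm1.2} and writing $\sigma(h)=h\sum_{d\mid h}1/d$, we obtain
\[
S(h)=\left(\frac8{\zeta(2)}-4\right)\bigg(\sum_{d\mid h}\frac1d\bigg)h+O\big(\tau(h)\sqrt h\log(2h)\big).
\]
As $h\leq2N^2$, the divisor bound shows that this error term is $O_\eps(N^{1+\eps})$. Replacing the factor $h$ in the main term by $N^2$ costs $O(\tau(h)|\Delta|)=O_\eps(N^\eps|\Delta|)$. Lemma \ref{lem4.1} now completes the proof.
\end{proof}

\end{document}
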